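\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\res}{\restriction}
\newcommand{\conc}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Paradoxical sets and the Baire property\footnote{2020 AMS subject classification 03E25, 03E35, 03E15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If ZF is consistent, then so is ZF+DC together with the following statements: every set of reals has the Baire property, the Banach--Tarski paradox holds, some subset of the plane meets every line in exactly two points, and $\R^3$ can be partitioned into unit circles.
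\end{abstract}

\section{Introduction}

Euclidean geometry supplies many objects whose known constructions all use the Axiom of Choice. One way to gauge such an object is to assume that it exists and ask which familiar consequences of choice can be recovered; this is the guiding question of \cite[Question 2]{fatalini}. The existence of a set of reals without the Baire property is among the weakest of these consequences, which leads to the following test.

\begin{question}
Which paradoxical sets can exist in a model of ZF+DC in which every set of reals has the Baire property?
\end{question}

\noindent Vitali sets, Hamel bases, Bernstein sets, and nonprincipal ultrafilters on $\gw$ cannot. In this paper, I settle the question for three classical examples for which, as far as I know, it has remained open.

\begin{definition}
\begin{enumerate}
\item The \emph{Banach--Tarski paradox} is the statement that the closed unit ball in $\R^3$ has a finite partition whose pieces, moved by suitable isometries, partition the union of two disjoint closed unit balls.
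\item A \emph{$k$-point set} is a subset of $\R^2$ meeting every line in exactly $k$ points.
\item A \emph{partition into unit circles} is a partition of $\R^3$ whose pieces are circles of radius one.
\end{enumerate}
\end{definition}

\noindent The paradox follows from the Hahn--Banach theorem \cite{pawlikowski}, so it holds in Zapletal's recent model of the Boolean prime ideal theorem with no Vitali set \cite{z:bpi}. However, the Hahn--Banach theorem yields a set without the Baire property. Dougherty and Foreman \cite{df}, and later Marks and Unger \cite{mu}, proved in ZFC that the pieces in the paradox can have the Baire property. As Enayat \cite{enayat} remarked, this blocks the obvious attempt to refute the paradox in Shelah's model \cite{shelah} in which all sets have that property. It does not show that the paradox holds there, since both proofs fall back on choice on a meager set of orbits.

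Two-point sets go back to Mazurkiewicz \cite{mazurkiewicz}, and partitions into unit circles to Conway and Croft \cite{cc}. Work of Miller \cite{miller}, Beriashvili and Schindler \cite{bs}, and Fatalini \cite{fatalini} shows that they do not imply countable choice, and that they do not imply a well-ordering of the reals even in the presence of DC. I know of no earlier model which contains one of these objects and has been shown to contain no Vitali set.

\begin{theorem}
\label{maintheorem}
If ZF is consistent, then so is ZF+DC with the conjunction of the following items:
\begin{enumerate}
\item every set of reals has the Baire property;
\item the Banach--Tarski paradox holds;
\item there is a $k$-point set for every natural number $k\geq 2$;
\item there is a partition of $\R^3$ into unit circles.
\end{enumerate}
\end{theorem}

\begin{corollary}
If ZF is consistent, then ZF+DC and items (2)--(4) together do not imply the existence of a Vitali set, a Hamel basis, a Bernstein set, or a finitely additive probability measure on $\mathcal{P}(\gw)$ vanishing on singletons.
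\end{corollary}

\noindent Indeed, each of these objects contradicts item (1); for the last one see \cite[Chapter 29]{schechter}. No new model is needed for Theorem~\ref{maintheorem}. All four items hold in Shelah's model built over $L$, because the last three follow in ZF from a simple combinatorial property of that model.

\begin{definition}
An inner model $M$ \emph{catches bounded functions} if for every sequence $\langle K_j\colon j\in\gw\rangle\in M$ of nonempty hereditarily finite sets and every $x\in\prod_jK_j$ there is $f\in M\cap\prod_jK_j$ such that $f(j)=x(j)$ for infinitely many $j$.
\end{definition}

\begin{theorem}
\label{zftheorem}
(ZF) If some inner model of ZFC+CH catches bounded functions, then items (2)--(4) of Theorem~\ref{maintheorem} hold.
\end{theorem}

The proof has parallels with the method by which Zapletal \cite{z:triangles} colored the equilateral triangles in the plane without creating a Vitali set. That method has three parts. A ternary constraint is reduced to a \emph{remainder graph} by fixing one vertex among the points already treated. Partial solutions are arranged in a coherent sequence, and each point is treated at its least index. Finally, a centeredness property of c.c.c.\ posets keeps the unwanted sets out of the model. Each part has a loose analogue here, and I borrow his terminology. The remainder graphs of collinearity contain perfect cliques, so I treat them only approximately, one scale at a time, and my sequences cohere only modulo finite. In return, the coherent sequence can be found in $L$, and there is no need to force over a choiceless model. The idea of assembling an object from $\aleph_1$ many pieces coded in $L$ so that it survives forcing appears, for MAD families, in the work of Brendle and Khomskii \cite{bk}.

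The change of model is unavoidable. The model of \cite{z:triangles} is a balanced extension of the Solovay model, and such extensions contain no $\gw_1$-sequence of distinct reals \cite[Section 9.1]{lz}. On the other hand:

\begin{theorem}
\label{limittheorem}
(ZF+DC) If every set of reals has the Baire property and the Banach--Tarski paradox holds, then there is an $\gw_1$-sequence of pairwise distinct reals.
\end{theorem}

Several problems remain. I do not decide whether a two-point set \cite{mauldin}, \cite[Problem 5.1]{problems} or a partition into unit circles \cite[Question 1]{fatalini} can be Borel. Theorem~\ref{maintheorem} only shows that a negative answer cannot be obtained by deriving a set without the Baire property from these objects in ZF+DC. I also do not know whether either object is compatible with Lebesgue measurability of all sets.

Section~\ref{coherentsection} constructs the coherent sequences. Section~\ref{remaindersection} applies them to lines and circles, and Section~\ref{matchingsection} to the Banach--Tarski paradox; together these sections prove Theorem~\ref{zftheorem}. Section~\ref{finalsection} verifies its hypothesis in Shelah's model, and Section~\ref{limitsection} proves Theorem~\ref{limittheorem}.

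Set theoretic notation is that of \cite{jech}. Sections~\ref{coherentsection}--\ref{matchingsection} take place in ZF, and in them $M$ is a fixed inner model of ZFC+CH which catches bounded functions. To avoid choice, I always select the \emph{first} object with a given property. For points of Euclidean spaces this refers to the lexicographic order, and for objects coded by hereditarily finite sets to a fixed recursive enumeration.

\section{Coherent sequences}
\label{coherentsection}

Each geometric construction below makes infinitely many moves, and each move responds to a finite amount of information about other points. This section shows how to distribute the information.

\begin{definition}
Let $\bar C=\langle C_n\colon n\in\gw\rangle$ be a sequence of nonempty hereditarily finite sets. A \emph{position} is an element $s$ of $\prod_{m\in n}C_m$ for some $n=|s|\in\gw$. A \emph{strategy} is a function $\gs$ on positions such that $\gs(s)\in C_{|s|}$ for all $s$. A function $y\in\prod_nC_n$ \emph{follows $\gs$ at $n$} if $y(n)=\gs(y\res n)$.
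\end{definition}

\begin{definition}
A \emph{coherent sequence} for $\bar C$ is a sequence $\langle y_\ga, a_\ga\colon\ga\in\lambda\rangle$ indexed by an ordinal such that
\begin{enumerate}
\item $y_\ga\in\prod_nC_n$ and $a_\ga\subset\gw$ is infinite;
\item if $\gb\leq\ga$, then $y_\ga(n)=y_\gb(n)$ for all but finitely many $n\in a_\gb$.
\end{enumerate}
It is \emph{complete} if for every strategy $\gs$ there is $\ga\in\lambda$ such that $y_\ga$ follows $\gs$ at infinitely many $n\in a_\ga$.
\end{definition}

\noindent Note that completeness concerns all strategies, not just those in $M$.

\begin{proposition}
\label{coherentproposition}
Every $\bar C\in M$ has a complete coherent sequence.
\end{proposition}

\begin{proof}
Work in $M$ and write $\lambda=\gw_1^M$. Divide $\gw$ into consecutive intervals $I_j$ with $|I_j|=2^j$. Identifying $I_j$ with the binary strings of length $j$ and using distinct branches of the binary tree, find almost disjoint sets $a_\ga\subset\gw$ for $\ga\in\lambda$, each meeting every $I_j$ in exactly one point. Let $K_j$ be the finite set of all restrictions of strategies to the positions whose length is in $I_j$. Use CH to list $\prod_jK_j$ as $\langle f_\ga\colon\ga\in\lambda\rangle$.

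Define $y_\ga$ by recursion on $\ga$. List the ordinals below $\ga$ as $\gb_0, \gb_1, \dots$ and define $y_\ga(n)$ by recursion on $n$:
\begin{itemize}
\item if $n\in a_\ga\cap I_j$, let $y_\ga(n)=f_\ga(j)(y_\ga\res n)$;
\item if $n\notin a_\ga$ and $n\in a_{\gb_i}$ for some $i$, take the least such $i$ and let $y_\ga(n)=y_{\gb_i}(n)$;
\item otherwise, let $y_\ga(n)$ be the first element of $C_n$.
\end{itemize}
Coherence follows from the almost disjointness of the sets $a_\ga$.

Now step out of $M$, and let $\gs$ be any strategy. Let $x(j)\in K_j$ be its restriction to positions of length in $I_j$. Since $M$ catches bounded functions, there is $\ga\in\lambda$ such that $f_\ga(j)=x(j)$ for infinitely many $j$. For each such $j$, the function $y_\ga$ follows $\gs$ at the unique element of $a_\ga\cap I_j$.
\end{proof}

\noindent The next statement plays the role of the amalgamation in \cite[Section 2]{z:triangles}.

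\begin{corollary}
\label{leadercorollary}
Let $\bar C\in M$, and let $\langle\gs_u\colon u\in U\rangle$ be any family of strategies. There is a family $\langle z_u\colon u\in U\rangle$ of elements of $\prod_nC_n$ such that every nonempty finite set $e\subset U$ has an element $u$ with the following property. For infinitely many $n$,
\[
z_v(n)=\gs_u(z_u\res n)\quad\text{for all }v\in e.
\]
\end{corollary}

\noindent I will call such $u$ a \emph{leader} of $e$, and the numbers $n$ as above \emph{decisive}.

\begin{proof}
Fix a complete coherent sequence. Let $\ga(u)$ be the least $\ga$ such that $y_\ga$ follows $\gs_u$ at infinitely many $n\in a_\ga$, and let $z_u=y_{\ga(u)}$. Given $e$, pick $u\in e$ with $\ga(u)$ minimal. By coherence, the functions $z_v$ for $v\in e$ all agree with $z_u$ at all but finitely many $n\in a_{\ga(u)}$. Thus $u$ is a leader.
\end{proof}

\section{Lines and circles}
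\label{remaindersection}

Two-point sets and partitions into unit circles both solve exact covering problems. The first observation replaces the exact requirement with an upper bound, which is better suited to approximation.

\begin{proposition}
\label{exactproposition}
Let $I\subset A\times B$ be a relation and $k\geq 1$ a number. Suppose that $p\colon A\times\gw\to B$ is an injection such that for every $a\in A$,
\begin{enumerate}
\item $a\mathrel Ip(a, i)$ holds for all $i\in\gw$;
\item there are at most $k$ pairs $(a', i)$ such that $a'\neq a$ and $a\mathrel Ip(a', i)$.
\end{enumerate}
Then there is a set $Y\subset B$ such that every $a\in A$ is $I$-related to exactly $k$ elements of $Y$.
\end{proposition}

\begin{proof}
Let $h(a)$ be the least number greater than the second coordinates of all pairs in (2). By recursion on $i$, let $Y_i$ be the set of all $p(a, i)$ such that $i\geq h(a)$ and $a$ is related to fewer than $k$ elements of $\bigcup_{j\in i}Y_j$. Let $Y=\bigcup_iY_i$.

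Fix $a\in A$. The elements of $\bigcup_{j\in h(a)}Y_j$ related to $a$ all come from the pairs in (2), so there are at most $k$ of them. For $i\geq h(a)$, the only element of $Y_i$ which can be related to $a$ is $p(a, i)$, and it belongs to $Y_i$ exactly when the count so far is less than $k$. So the count reaches $k$ and then stays there.
\end{proof}

In both applications, the set $U=A\times\gw$ has an injection into $2^\gw$. Fix one, and let the \emph{label} $\ell_n(u)\in 2^n$ be the number whose binary digits are the first $n$ bits of the image of $u$. Distinct elements of $U$ have distinct labels for all large $n$.

Consider first the hypergraph of collinear triples in the plane. Its remainder graph over a single point $c$ connects two points if they are seen from $c$ in the same direction. I will color a fine net of directions periodically, and ask every point to move to a direction whose color is its own label.

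\begin{theorem}
\label{linetheorem}
For every $k\geq 2$ there is a $k$-point set.
\end{theorem}

\begin{proof}
Let $A$ be the set of lines in $\R^2$ and $U=A\times\gw$. Write $L_u$ for the first coordinate of $u\in U$. I will produce an injection $p\colon U\to\R^2$ with $p(u)\in L_u$ such that no line $L$ contains three points $p(u)$ with $L_u\neq L$. Proposition~\ref{exactproposition} then completes the proof.

Define constants by
\[
\eps_0=1,\qquad r_n=n+1,\qquad m_n=\frac{16r_n^3}{\eps_n},\qquad \eps_{n+1}=\frac{1}{10\cdot 2^nr_nm_n}.
\]
The numbers $m_n$ are integers, $\eps_{n+1}\leq\eps_n/160$, and $\eps_n\leq 1/r_n$. Let $D_n$ be the closed disk of radius $r_n$ around the origin. Recursively choose finite sets $Q_n\subset D_n$ of rational points such that every point of $D_n$ is within $\eps_{n+1}$ of a point of $Q_n$. Let $C_n=Q_n\times 2^n$; the sequence $\bar C$ is recursive, so it belongs to $M$.

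Directions of lines are elements of $\R/\pi\mathbb{Z}$. At stage $n$, the direction $j\pi/(2^nm_n)$ for an integer $j$ has \emph{color} $j\bmod 2^n$, and other directions have no color. Directions of distinct colors are at least $\pi/(2^nm_n)$ apart, and every closed arc of length $\pi/m_n$ contains directions of all colors.

For each $u\in U$, I define a strategy $\gs_u$ and closed segments $J_u(s)\subset L_u$ of length $\eps_{|s|}$, by recursion on the position $s$. Let $J_u(0)$ be the unit segment centered at the point of $L_u$ nearest to the origin. Suppose that $|s|=n$ and $J=J_u(s)$ is known. For each $t\in C_n$ I will select a point $x\in J$. The segment $J_u(s\conc t)$ is then the subsegment of $J$ of length $\eps_{n+1}$ which contains $x$ and whose first endpoint is as early as possible.

If $J\not\subset D_n$, let $\gs_u(s)$ be the first element of $C_n$, and let $x$ be the first endpoint of $J$ regardless of $t$. If $J\subset D_n$, let $\gs_u(s)=(q, \ell_n(u))$, where $q$ is the first point of $Q_n$ within $\eps_{n+1}$ of the first endpoint of $J$. Given $t=(c, b)\in C_n$, there are then three cases.

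\medskip
\noindent\textbf{Case 1.} $t=\gs_u(s)$. Let $x$ be the first endpoint of $J$.

\noindent\textbf{Case 2.} $t\neq\gs_u(s)$ and $\dist(c, L_u)\geq 1/r_n$. Let $x$ be the first point of $J$ such that the line through $c$ and $x$ has direction of color $\ell_n(u)$. To see that there is such a point, consider the triangle with base $J$ and apex $c$. Its area is at least $\eps_n/(2r_n)$, and its sides have length at most $2r_n$. The sine of the angle at $c$ is therefore at least $\eps_n/(4r_n^3)=4/m_n$, and the angle exceeds $\pi/m_n$.

\noindent\textbf{Case 3.} Neither of the previous cases occurs. Let $x$ be the first endpoint of $J$ among those at distance at least $\eps_n/2$ from $c$.

\medskip
Let $\langle z_u\colon u\in U\rangle$ be as in Corollary~\ref{leadercorollary}, and let $p(u)$ be the unique point of $\bigcap_nJ_u(z_u\res n)$.

To check the properties of $p$, let $e\subset U$ be a finite set with leader $u$. Let $n$ be a decisive number so large that $J_v(0)\subset D_n$ for all $v\in e$ and the labels $\ell_n(v)$ for $v\in e$ are distinct. The common value of $z_v(n)$ for $v\in e$ has the form $(c, \ell_n(u))$. Write $x_v$ for the point selected in the definition of $J_v(z_v\res (n+1))$. Case 1 applies to $u$. It applies to no other $v\in e$, as the labels differ. Thus,
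\begin{equation}
\label{estimates}
|p(u)-c|\leq 2\eps_{n+1},\qquad |p(v)-x_v|\leq\eps_{n+1},\qquad |x_v-c|\geq\eps_n/2
\end{equation}
holds for all $v\in e\setminus\{u\}$.

\begin{claim}
The map $p$ is an injection.
\end{claim}

\begin{proof}
Let $e=\{u, v\}$ be a pair with leader $u$. By (\ref{estimates}), $|p(u)-p(v)|\geq\eps_n/2-3\eps_{n+1}>0$.
\end{proof}

\begin{claim}
If $u, v, w\in U$ are distinct and $L$ is a line different from $L_u, L_v, L_w$, then $L$ does not contain all of $p(u), p(v), p(w)$.
\end{claim}

\begin{proof}
Suppose that it does, and assume that $u$ is a leader of $e=\{u, v, w\}$. Then $p(u)\notin L_v$, since otherwise $L_v$ and $L$ would share the distinct points $p(u)$ and $p(v)$. Similarly, $p(u)\notin L_w$. If the decisive number $n$ is large enough, (\ref{estimates}) shows that $c$ is at distance at least $1/r_n$ from both $L_v$ and $L_w$. So Case 2 applies to both $v$ and $w$.

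The vector $x_v-c$ has length at least $1/r_n$, and it differs from $p(v)-p(u)$ by at most $3\eps_{n+1}$. The angle between the two vectors is at most
\[
\arcsin(3r_n\eps_{n+1})\leq\frac{\pi}{2}\cdot\frac{3}{10\cdot 2^nm_n}<\frac{1}{2}\cdot\frac{\pi}{2^nm_n}.
\]
The direction of $L$ is thus closer than $\frac12\pi/(2^nm_n)$ to a direction of color $\ell_n(v)$. The same holds for the color $\ell_n(w)$. This is impossible, as the two colors are distinct.
\end{proof}

\noindent The theorem follows from the two claims.
\end{proof}

For circles the constraint is binary, and a uniform avoidance property takes the place of the coloring. Write $d$ for the Hausdorff distance between unit circles in $\R^3$.

\begin{proposition}
\label{avoidproposition}
For every $\eps>0$ there is $\delta>0$ with the following property. Whenever $S, T$ are unit circles and $0\in S$, there is a unit circle $S'$ such that $0\in S'$, $d(S, S')<\eps$, and $|x-x'|>\delta$ for all $x\in S'$ and all $x'\in T$ with $|x'|\geq\eps$.
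\end{proposition}

\begin{proof}
First fix $S$ and $T$. Tilt $S$ slightly around the origin so that its plane does not contain $T$. The plane now meets $T$ in at most two points. As the circle rotates around the origin within this plane, it passes through a given nonzero point for at most two angles. So there is $S'$ containing $0$ with $d(S, S')<\eps$ and $S'\cap T\subseteq\{0\}$.

By compactness of $S'$ and $T$, this $S'$ and some $\delta>0$ work for all pairs in a neighborhood of $(S, T)$. The pairs for which the center of $T$ has norm at most $4$ form a compact space, so one $\delta$ works for all of them. For the remaining pairs, $S'=S$ and any $\delta\leq 1$ will do.
\end{proof}

\begin{theorem}
\label{circletheorem}
There is a partition of $\R^3$ into unit circles.
\end{theorem}

\begin{proof}
Let $U=\R^3\times\gw$, and write $x_u$ for the first coordinate of $u\in U$. I will produce unit circles $p(u)$ containing $x_u$ such that $p(u)\cap p(v)\subseteq\{x_u, x_v\}$ whenever $u\neq v$. Then $p$ is an injection, and each point $x$ lies on at most one circle $p(u)$ with $x_u\neq x$. Proposition~\ref{exactproposition} with $k=1$ then yields the partition.

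Let $\eps_0=1$. Let $\eps_{n+1}<\eps_n$ be the largest number of the form $2^{-j}$ such that $\delta=5\eps_{n+1}$ works for $\eps=\eps_n$ in Proposition~\ref{avoidproposition}. This is a first order condition in the ordered field of reals, so the sequence is recursive by Tarski's theorem. Call a unit circle \emph{rational} if it has a rational center and a rational normal vector. Rational circles are dense among all unit circles, and those through the origin are dense among all unit circles through the origin. In particular, the circle $S'$ in Proposition~\ref{avoidproposition} can be chosen rational. Recursively choose finite sets $Q_n$ of (codes for) rational circles such that every unit circle containing a point of norm at most $n$ is within $\eps_{n+1}$ of an element of $Q_n$. Let $C_n=Q_n\times 2^n$.

For each $u\in U$, define a strategy $\gs_u$ and rational circles $S_u(s)$ through the origin by recursion on the position $s$. Let $S_u(0)$ be the first such circle. Suppose that $|s|=n$ and $S=S_u(s)$ is known.
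\begin{itemize}
\item Let $\gs_u(s)=(T, \ell_n(u))$, where $T$ is the first element of $Q_n$ within $\eps_{n+1}$ of $x_u+S$. Such an element exists if $n\geq|x_u|$; if there is none, use the first element of $Q_n$.
\item If $t=\gs_u(s)$, let $S_u(s\conc t)=S$.
\item If $t=(T, b)\in C_n$ is different from $\gs_u(s)$, let $S_u(s\conc t)$ be the first rational circle $S'$ which satisfies Proposition~\ref{avoidproposition} for $S$, $T-x_u$, $\eps=\eps_n$, and $\delta=5\eps_{n+1}$.
\end{itemize}
Let $\langle z_u\colon u\in U\rangle$ be as in Corollary~\ref{leadercorollary}. The circles $x_u+S_u(z_u\res n)$ converge to a unit circle $p(u)$ containing $x_u$, and the distance from the $n$-th of them to $p(u)$ is at most $\sum_{m\geq n}\eps_m\leq 2\eps_n$.

Now let $\{u, v\}$ be a pair with leader $u$, and suppose towards a contradiction that $w\in p(u)\cap p(v)$ is a point different from $x_v$. Choose a decisive $n$ so large that $n\geq|x_u|$, $\ell_n(u)\neq\ell_n(v)$, and $|w-x_v|\geq\eps_n+3\eps_{n+1}$. Write $z_u(n)=z_v(n)=(T, \ell_n(u))$. The second item above applies to $u$, so $d(p(u), T)\leq 3\eps_{n+1}$. Pick $w'\in T$ within $3\eps_{n+1}$ of $w$, and note that $|w'-x_v|\geq\eps_n$. Pick $w''\in x_v+S_v(z_v\res(n+1))$ within $2\eps_{n+1}$ of $w$. Then $|w'-w''|\leq 5\eps_{n+1}$. This contradicts the third item, which applies to $v$ because the labels differ.
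\end{proof}

\section{Locally finite graphs}
\label{matchingsection}

Marks and Unger \cite{mu} cover a comeager set of orbits by a sequence of increasingly sparse sets, and then build a matching one sparse set at a time. A complete coherent sequence makes it possible to cover all orbits. The matching argument is theirs; I include a version of it to show that it uses no choice.

\begin{theorem}
\label{matchingtheorem}
Let a group $G$ act on a subset $X$ of a Euclidean space. Let $S\subset G$ be a finite symmetric set such that $|SF|\geq 3|F|$ for every finite $F\subset X$. Then there are pairwise disjoint two-element sets $b(x)\subset Sx$ for $x\in X$.
\end{theorem}

\begin{proof}
Let $\rho$ be the path metric of the graph connecting $x$ to the points of $Sx$; it is infinite between distinct components. Let $k_n=2^{n+2}$ and $d_n=4k_n+4$.

\begin{claim}
There is a partition $X=\bigcup_nA_n$ such that distinct points of $A_n$ are at $\rho$-distance greater than $d_n$.
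\end{claim}

\begin{proof}
Let $C_n$ be the number $(|S|+1)^{d_n}$. In the graph connecting distinct points at $\rho$-distance at most $d_n$, every point has fewer than $C_n$ neighbors. As in \cite{kst}, this graph has a canonical coloring $c_n\colon X\to C_n$. Namely, assign to each point the first basic open set which contains it and none of its neighbors. This divides $X$ into a sequence of sets containing no edges. Go through these sets in order, giving each point the least color not yet used on its neighbors.

List the subgroup generated by $S$ as $\langle g_i\colon i\in\gw\rangle$. For $x\in X$ and a position $s$ of length $n$, let $\gs_x(s)=c_n(g_ix)$, where $i$ is least such that $g_ix\notin\bigcup_{m\in n}c_m^{-1}\{s(m)\}$. If there is no such $i$, let $\gs_x(s)=0$. If $y$ follows $\gs_x$ infinitely often, then the sets $c_n^{-1}\{y(n)\}$ cover the whole component of $x$. Otherwise, the first uncovered point $g_ix$ would be the point used in the definition of $\gs_x(y\res n)$ for all large $n$, and it would be covered after all.

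Fix a complete coherent sequence for $\bar C$. For each component $O$, let $\ga(O)$ be the least $\ga$ such that $O\subseteq\bigcup_nc_n^{-1}\{y_\ga(n)\}$. Put a point $x\in O$ into $A_n$ if $n$ is least such that $c_n(x)=y_{\ga(O)}(n)$. This partition works.
\end{proof}

Call a finite nonempty set $F\subset X$ \emph{linked} if it is connected in the graph joining points at $\rho$-distance at most $2$.

\begin{claim}
\label{countclaim}
If $F$ is linked, then at most $\max(1, |F|/k_n)$ points of $A_n$ are within $\rho$-distance $2$ of $F$.
\end{claim}

\begin{proof}
Suppose that there are $t\geq 2$ such points. They give $t$ points of $F$ at mutual distances greater than $4k_n$. The $\rho$-balls of radius $2k_n$ around these are pairwise disjoint. Each ball contains at least $k_n$ points of $F$, namely the initial points of a simple path in $F$, with steps of length at most $2$, from its center to another center. Thus $tk_n\leq|F|$.
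\end{proof}

Define the sets $b(x)$ for $x\in A_n$ by recursion on $n$. Writing $X_n=X\setminus\bigcup_{m\in n}A_m$ and $B_n=\bigcup\{b(x)\colon x\in X\setminus X_n\}$, I maintain the inequality
\begin{equation}
\label{hall}
|SF\setminus B_n|\geq 2|F|\quad\text{for all finite }F\subset X_n.
\end{equation}
It holds for $n=0$. Suppose that it holds for $n$. For $x\in A_n$, consider the finite set $E_x=\{z\in X_n\colon\rho(x, z)\leq 2k_n\}$. By (\ref{hall}) and Hall's theorem for finite graphs, there is a system of pairwise disjoint two-element sets $b_x(z)\subseteq Sz\setminus B_n$ for $z\in E_x$. Take the lexicographically first of the finitely many such systems, and let $b(x)=b_x(x)$. The sets $b(x)$ for $x\in A_n$ avoid $B_n$, and they are pairwise disjoint as $d_n\geq 2$.

It is enough to verify (\ref{hall}) at $n+1$ for linked sets $F\subset X_{n+1}$, since distinct maximal linked subsets of a finite set have disjoint $S$-images. Note that $b(x)$ can meet $SF$ only if $x$ is within distance $2$ of $F$.

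\medskip
\noindent\textbf{Case 1.} $|F|\geq k_n$. By Claim~\ref{countclaim}, $|SF\cap B_{n+1}|\leq\sum_{m\leq n}2|F|/k_m\leq|F|$. The inequality follows from $|SF|\geq 3|F|$.

\noindent\textbf{Case 2.} $|F|<k_n$. By Claim~\ref{countclaim}, at most one point $x\in A_n$ is within distance $2$ of $F$. If there is none, the inequality is inherited from stage $n$. If there is one, then $F\subseteq E_x\setminus\{x\}$. The sets $b_x(z)$ for $z\in F$ are then pairwise disjoint two-element subsets of $SF\setminus(B_n\cup b(x))=SF\setminus B_{n+1}$.

\medskip
\noindent This completes the recursion and the proof.
\end{proof}

\begin{corollary}
\label{btcorollary}
The Banach--Tarski paradox holds.
\end{corollary}

\begin{proof}
Let $g, h$ be rotations which freely generate a subgroup $G$ of $SO(3)$, and let $S=\{g, g^{-1}, h, h^{-1}\}$. Let $X$ be the closed unit ball with the axes of all nontrivial elements of $G$ removed, so that $G$ acts freely on $X$. For finite $F\subset X$, the bipartite graph between a copy of $F$ and a copy of $SF$ with edges $(x, sx)$ for $s\in S$ has $4|F|$ edges and no cycles. Thus $4|F|\leq|F|+|SF|$, and Theorem~\ref{matchingtheorem} applies.

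The maps sending $x$ to the first and to the second element of $b(x)$ are injections of $X$ into $X$ with disjoint ranges. Each of them agrees with a rotation on each of at most four pieces. The rest is the classical argument \cite[Chapter 3]{tw}: the ball is equidecomposable with $X$, and the Banach--Schr\"oder--Bernstein theorem turns the two injections into a duplication of the ball. Neither step uses choice, since the removed axes come with an enumeration.
\end{proof}

\noindent Theorem~\ref{zftheorem} is the conjunction of Theorems~\ref{linetheorem} and~\ref{circletheorem} and Corollary~\ref{btcorollary}.

\section{The consistency proof}
\label{finalsection}

I need only the following information about Shelah's construction.

\begin{fact}
\label{shelahfact}
\textnormal{\cite[Section 7]{shelah}} Assume $V=L$. There is a c.c.c.\ poset $P$ such that
\begin{enumerate}
\item $P$ is the union of an increasing chain $\langle P_\ga\colon\ga\in\gw_1\rangle$ of regular subposets, each of which is sweet;
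\item in the $P$-extension, every set of reals definable from real and ordinal parameters has the Baire property.
\end{enumerate}
\end{fact}

\noindent It is part of the definition of sweetness that the poset has a dense subset which is a countable union of directed, and therefore centered, sets. The next proposition is a standard preservation property of such posets; compare \cite[Section 6.5]{bj}.

\begin{proposition}
\label{centeredproposition}
(ZFC) Let $R$ be a poset with centered subsets $R_i$ for $i\in\gw$ whose union is dense. Then $R$ forces that the ground model catches bounded functions.
\end{proposition}

\begin{proof}
Let $\langle K_j\colon j\in\gw\rangle$ be a sequence of nonempty finite sets, and let $\dot x$ be a name for an element of $\prod_jK_j$. For all $i, j$ there is a value $f_i(j)\in K_j$ such that no condition in $R_i$ forces $\dot x(j)\neq f_i(j)$. Otherwise, a common lower bound of finitely many conditions in $R_i$ would force $\dot x(j)\notin K_j$. Partition $\gw$ into infinite sets $b_i$, and let $f(j)=f_i(j)$ for $j\in b_i$. No condition in $R_i$ can force $\dot x$ to differ from $f$ at all $j$ past a given number. By density, $\dot x$ is forced to agree with $f$ infinitely often.
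\end{proof}

\noindent Here the Ramsey-centered sets of \cite{z:triangles} would not suffice. The measure algebra is a countable union of such sets, and the conclusion fails for it.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Let $P\in L$ be as in Fact~\ref{shelahfact}, let $G\subset P$ be generic over $L$, and let $W$ be the model $L(\R)$ as computed in $L[G]$. Since $L[G]$ satisfies choice, $W$ satisfies ZF+DC. Every set of reals in $W$ is definable in $L[G]$ from a real and ordinals, so it has the Baire property in $L[G]$. The witnesses are coded by reals, so it has the Baire property in $W$ as well.

Let $\langle K_j\colon j\in\gw\rangle\in L$ be a sequence of nonempty hereditarily finite sets, and let $x\in W\cap\prod_jK_j$. By the c.c.c., $x\in L[G\cap P_\ga]$ for some $\ga\in\gw_1$. By Proposition~\ref{centeredproposition} applied to $P_\ga$, some function in $L\cap\prod_jK_j$ agrees with $x$ infinitely often. Thus, $W$ satisfies that $L$ catches bounded functions. An application of Theorem~\ref{zftheorem} in $W$ with $M=L$ completes the proof.
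\end{proof}

\section{A limitation}
\label{limitsection}

The constructions above rely on an inner model with uncountably many reals. For the Banach--Tarski paradox this cannot be avoided. The reason is that over a model with countably many reals, Solovay's random points \cite{solovay} turn Baire category into measure.

\begin{proof}[Proof of Theorem~\ref{limittheorem}]
Let $B, B'$ be disjoint closed unit balls. Let $A_i$ for $i\in k$ be a partition of $B$, and let $g_i$ be isometries such that the sets $g_iA_i$ partition $B\cup B'$. Let $z$ be the finite tuple of all these objects, and let $N$ be the model of sets hereditarily ordinal definable from the parameter $z$. It satisfies ZFC and contains the coefficients of the isometries $g_i$. It will be enough to show that $\R\cap N$ is uncountable, so suppose that it is countable.

Let $\mathbb{B}$ be the algebra of Borel subsets of $\R^3$ modulo Lebesgue null sets, as computed in $N$, with its measure $\mu$. This is a countable atomless Boolean algebra, so its Stone space is a Cantor space. Write $[b]$ for the clopen set determined by $b\in\mathbb{B}$. Each maximal antichain of $\mathbb{B}$ in $N$ is coded by a real in $N$, so the set $Z$ of ultrafilters generic over $N$ is comeager. Each $H\in Z$ determines a random point $r(H)\in\R^3$, which belongs to a Borel set coded in $N$ exactly when the class of that set is in $H$. Each $g_i$ induces a measure preserving automorphism of $\mathbb{B}$ in $N$. It therefore induces a homeomorphism of the Stone space which preserves $Z$ and satisfies $r(g_iH)=g_ir(H)$.

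For a set $A\subset\R^3$ ordinal definable from $z$, let $\hat A=\{H\in Z\colon r(H)\in A\}$. The set $\{b\in\mathbb{B}\colon\hat A$ is comeager in $[b]\}$ is ordinal definable from $z$, so it belongs to $N$. Let $\phi(A)$ be its supremum in $\mathbb{B}$. An ultrafilter in $Z$ contains $\phi(A)$ if and only if it contains some element of this set. Since $\hat A$ has the Baire property, it follows that $\hat A$ differs from $[\phi(A)]$ by a meager set. By the Baire category theorem, $\phi(A)$ is the only element of $\mathbb{B}$ with this property.

The uniqueness implies that $\phi$ preserves finite Boolean operations, commutes with each $g_i$, and sends the balls $B$ and $B'$ to their own classes. Consequently,
\[
\mathrm{vol}(B)=\sum_{i\in k}\mu(\phi(A_i))=\sum_{i\in k}\mu(\phi(g_iA_i))=\mathrm{vol}(B\cup B')=2\,\mathrm{vol}(B),
\]
which is a contradiction.
\end{proof}

\begin{corollary}
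(ZF+DC) If every set of reals has both the Baire property and the perfect set property, then the Banach--Tarski paradox fails.
\end{corollary}

\begin{proof}
Otherwise, there is a set of reals of cardinality $\aleph_1$. It contains a perfect set, so the reals are well-orderable, and some set of reals does not have the Baire property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{problems} G.~Barmpalias et al. Open problems in mathematical logic. arXiv:2608.26628, 2026.

\bibitem{bj} T.~Bartoszy\'nski and H.~Judah. \emph{Set Theory: On the Structure of the Real Line}. A K Peters, 1995.

\bibitem{bs} M.~Beriashvili and R.~Schindler. Mazurkiewicz sets with no well-ordering of the reals. \emph{Georgian Math. J.} 29, 2022.

\bibitem{bk} J.~Brendle and Y.~Khomskii. Mad families constructed from perfect almost disjoint families. \emph{J. Symbolic Logic} 78:1164--1180, 2013.

\bibitem{cc} J.~H. Conway and H.~T. Croft. Covering a sphere with congruent great-circle arcs. \emph{Proc. Cambridge Philos. Soc.} 60:787--800, 1964.

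\bibitem{df} R.~Dougherty and M.~Foreman. Banach--Tarski decompositions using sets with the property of Baire. \emph{J. Amer. Math. Soc.} 7:75--124, 1994.

\bibitem{enayat} A.~Enayat. Re: countable choice and the Banach--Tarski paradox. FOM mailing list, September 11, 2004.

\bibitem{fatalini} A.~Fatalini. Partitions of $\R^3$ into unit circles with no well-ordering of the reals. arXiv:2501.03131, 2025.

\bibitem{jech} T.~Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{kst} A.~S. Kechris, S.~Solecki, and S.~Todorcevic. Borel chromatic numbers. \emph{Adv. Math.} 141:1--44, 1999.

\bibitem{lz} P.~Larson and J.~Zapletal. \emph{Geometric Set Theory}. American Mathematical Society, 2020.

\bibitem{mu} A.~Marks and S.~Unger. Baire measurable paradoxical decompositions via matchings. \emph{Adv. Math.} 289:397--410, 2016.

\bibitem{mauldin} R.~D. Mauldin. On sets which meet each line in exactly two points. \emph{Bull. London Math. Soc.} 30:397--403, 1998.

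\bibitem{mazurkiewicz} S.~Mazurkiewicz. Sur un ensemble plan qui a avec chaque droite deux et seulement deux points communs. \emph{C. R. Soc. Sci. Varsovie} 7:382--384, 1914.

\bibitem{miller} A.~W. Miller. The axiom of choice and two-point sets in the plane. Preprint, 2008.

\bibitem{pawlikowski} J.~Pawlikowski. The Hahn--Banach theorem implies the Banach--Tarski paradox. \emph{Fund. Math.} 138:21--22, 1991.

\bibitem{schechter} E.~Schechter. \emph{Handbook of Analysis and Its Foundations}. Academic Press, 1997.

\bibitem{shelah} S.~Shelah. Can you take Solovay's inaccessible away? \emph{Israel J. Math.} 48:1--47, 1984.

\bibitem{solovay} R.~M. Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. \emph{Ann. of Math.} 92:1--56, 1970.

\bibitem{tw} G.~Tomkowicz and S.~Wagon. \emph{The Banach--Tarski Paradox}. Second edition, Cambridge University Press, 2016.

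\bibitem{z:triangles} J.~Zapletal. Triangles and Vitali sets. arXiv preprint, 2023.

\bibitem{z:bpi} J.~Zapletal. The Boolean prime ideal theorem and Vitali sets. arXiv:2609.17087, 2026.

\end{thebibliography}

\end{document}
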